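\documentstyle{amsppt}
\def\ve{\varepsilon}
\topmatter
\title{A short proof of the sum-product estimate in fields of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\endtitle
\abstract
For a prime $q$ and a set $A\subset\Bbb Z/q\Bbb Z$ with $|A|\le q^{2/3}$ we
show that $\max(|A+A|,|A\cdot A|)\ge|A|^{5/4}/3$. This contains the theorem
of Konyagin \cite{K}. The proof takes about a page and uses only linear
algebra and the counting of roots of polynomials in one variable.
\endabstract
\endtopmatter
\document
Key words: sum-product estimates, finite fields, Wronskians.

MSC: 11B75, 11T30.

\bigskip
\centerline{\S1. Introduction}
\bigskip
Fix a prime $q$ and put $F=\Bbb Z/q\Bbb Z$. For a nonempty set $A\subset F$
write
$$A+A:=\{a+b:a,b\in A\},\qquad A\cdot A:=\{ab:a,b\in A\}.$$
J.~Bourgain, N.~Katz, and T.~Tao \cite{BKT} showed that one of these sets
exceeds $A$ in size by a power of $|A|$ when $q^\delta<|A|<q^{1-\delta}$.
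Small sets were treated by S.~V.~Konyagin \cite{K}.
\proclaim{Theorem A} There are absolute constants $c,\ve>0$ such that
$|A|<q^{1/2}$ implies
$$\max(|A+A|,|A\cdot A|)\ge c|A|^{1+\ve}.$$
\endproclaim
The original proof needs an estimate for multiplicative subgroups from
\cite{HBK} and a lemma of \cite{BKT} that rests on the
Balog--Szemer\'edi--Gowers theorem. The shorter combinatorial proofs of
M.~Z.~Garaev \cite{G} and of N.~Katz and C.-Y.~Shen \cite{KS} need the
Pl\"unnecke--Ruzsa inequalities. In 2026 M.~Lewko \cite{L} and, independently,
C.~Miao and R.~Xie \cite{MX} proved a Szemer\'edi--Trotter theorem over
arbitrary fields; see \cite{Y} for an exposition and \cite{ST} for a two-page
proof. From that theorem the argument of G.~Elekes \cite{E} gives Theorem A
with $\ve=1/4$.

We reach the same exponent directly, with no incidence theorem and no sumset
inequality.
\proclaim{Theorem 1} If $|A|\le q^{2/3}$, then
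$$\max(|A+A|,|A\cdot A|)\ge\tfrac13|A|^{5/4}.$$
\endproclaim
The same argument covers the whole range of \cite{BKT}.
\proclaim{Corollary 1} If $\delta>0$ and $|A|<q^{1-\delta}$, then
$$\max(|A+A|,|A\cdot A|)\ge\tfrac13|A|^{1+\ve},\qquad\ve=\min(1/4,\delta/2).$$
\endproclaim
Both statements come from choosing $m$ in the following inequality.
\proclaim{Theorem 2} Let $|A|=n$, and let $m$ be a positive integer with
$m\le\sqrt n-1$ and $mn\le q$. Then
$$|A+A|\times|A\cdot A|>mn^2/3.$$
\endproclaim
Apart from the constants, these bounds are known \cite{MX, Theorem 1.6}, and
\cite{L} has larger exponents for smaller sets. What we offer is the proof.

Its ingredients have the following sources. The lines $y=a(x-b)$,
$a,b\in A$, are those of Elekes. The auxiliary polynomial of Lemma 2, and its
vanishing on these lines, are taken from \cite{MX} as presented in
\cite{Y, \S3}; a slope variable is also central in \cite{L}. Lemma 1 is the
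Wronskian argument of \cite{GK}. A lemma of this kind is applied to incidence
problems in \cite{PSTX, Lemma 4.4}. The note \cite{ST}, which we know only
from excerpts, also sums multiplicities along one line and may contain a
counterpart of Lemma 1. We prove both lemmas in full.

Our contribution is the step that joins them. The lines of Elekes fall into
parallel classes of $n$ lines each. On passing to the highest homogeneous part
of the auxiliary polynomial, as Z.~Dvir \cite{D} does for Kakeya sets, each
class turns into one root of multiplicity $n$, and Lemma 1 applies at once.
This replaces the whole second half of the argument of \cite{MX}: the
reduction to a square-free polynomial, the B\'ezout-type bound, the analysis
of exceptional factors, and the passage from rich lines to incidences. Nor do
we need a polynomial of minimal degree, an induction, or a selection of
popular points.

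\bigskip
\centerline{\S2. A form of the Wronskian lemma}
\centerline{of V.~Guruswami and S.~Kopparty}
\bigskip
\proclaim{Lemma 1} Let $m\le n$ and $d\le q$ be positive integers. Let
$V\subset F[y]$ be a linear space of dimension at most $m$ whose elements have
degree less than $d$. Suppose that for each $a$ in a set $B\subset F$ the
space $V$ contains a nonzero multiple of $(y-a)^n$. Then
$$|B|(n-m+1)<md.$$
\endproclaim
\demo{Proof} We may assume $V\ne0$. Choose a basis $f_1,\dots,f_r$ of $V$
consisting of monic polynomials of distinct degrees $d_1,\dots,d_r$, and form
the Wronskian
$$W:=\det\bigl(f_j^{(i)}\bigr)_{0\le i<r,\ 1\le j\le r}.$$
Its degree is at most $e:=\sum_j d_j-r(r-1)/2<md$. The coefficient of $y^e$
is the Vandermonde determinant
$$\det\bigl(d_j(d_j-1)\cdots(d_j-i+1)\bigr)=\prod_{j<k}(d_k-d_j).$$
This is nonzero in $F$, since the $d_j$ are distinct and less than $q$. So
$W\ne0$.

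Given $a\in B$, pass to a basis of $V$ containing a multiple of $(y-a)^n$.
This multiplies $W$ by a nonzero constant and makes one column divisible by
$(y-a)^{n-m+1}$. Hence every $a\in B$ is a root of $W$ of multiplicity at
least $n-m+1$, and the lemma follows.
\enddemo

\bigskip
\centerline{\S3. The auxiliary polynomial of C.~Miao and R.~Xie}
\bigskip
\proclaim{Lemma 2} Let $m,n$ be positive integers, and let $P\subset F^2$
satisfy $|P|\le mn^2/3$. Then there is a nonzero $\Phi\in F[x,y,z]$, of total
degree less than $mn$ in $x,y$ and of degree less than $m$ in $z$, such that
in $F[t,z]$
$$t^m\mid\Phi(u+t,v+zt,z)\qquad\text{for all }(u,v)\in P.\tag1$$
\endproclaim
\demo{Proof} The coefficient of $t^j$ in $\Phi(u+t,v+zt,z)$ is a polynomial
in $z$ of degree less than $m+j$. So each point of $P$ imposes at most
$\sum_{j=0}^{m-1}(m+j)<3m^2/2$ homogeneous linear equations on the
coefficients of $\Phi$. In all there are at most $m^3n^2/2$ equations. The
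number of unknowns, $m\cdot mn(mn+1)/2$, is larger.
\enddemo

\bigskip
\centerline{\S4. The proofs of Theorems 1 and 2}
\bigskip
\demo{Proof of Theorem 2} Suppose that the inequality fails, and take $\Phi$
from Lemma 2 with $P=(A+A)\times(A\cdot A)$. For $a,b\in A$ consider
$$\psi(x):=\Phi(x,a(x-b),a).$$
For every $c\in A$ we have $(b+c,ac)\in P$, so (1) with $z=a$ shows that $t^m$
divides
$$\psi(b+c+t)=\Phi(b+c+t,ac+at,a).$$
Thus $\psi$ has $n$ roots of multiplicity at least $m$. As its degree is less
than $mn$, it is the zero polynomial; that is, $y-ax+ab$ divides
$\Phi(x,y,a)$. For $a\ne0$ and different $b$ these linear factors are not
proportional, whence
$$\prod_{b\in A}(y-ax+ab)\ \Bigm|\ \Phi(x,y,a),
\qquad a\in A\setminus\{0\}.\tag2$$

Let $\Phi_0$ be the sum of the terms of $\Phi$ of highest total degree in
$x,y$. Then $\Phi_0(x,y,a)$ is either zero or the highest homogeneous part of
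$\Phi(x,y,a)$. In both cases, by (2), it is divisible by $(y-ax)^n$. Put
$$G(y,z):=\Phi_0(1,y,z)=g_0(y)+g_1(y)z+\dots+g_{m-1}(y)z^{m-1}.$$
Since $\Phi_0$ is homogeneous in $x,y$, we have $G\ne0$. Moreover,
$$(y-a)^n\mid G(y,a),\qquad a\in A\setminus\{0\}.$$

Each $G(y,a)$ lies in the span $V$ of $g_0,\dots,g_{m-1}$, and it is the zero
polynomial for at most $m-1$ values of $a$. So Lemma 1 applies with $d=mn$
and $|B|\ge n-m$, and gives
$$(n-m)^2<m^2n.$$
This says that $n<m(\sqrt n+1)$, which is impossible for $m\le\sqrt n-1$.
\enddemo

\demo{Proof of Theorem 1 and Corollary 1} Let $n=|A|$. For $n\le3$ both
statements follow from $|A+A|\ge n$. For $n\ge4$ apply Theorem 2 with
$$m:=\min\bigl(\lfloor\sqrt n\rfloor-1,\lfloor q/n\rfloor\bigr)\ge1.$$
Since $3m\ge m+2>\min(\sqrt n,q/n)$, we obtain
$$\max(|A+A|,|A\cdot A|)^2>\frac{n^2}9\min(\sqrt n,q/n).$$
If $n\le q^{2/3}$, then $q/n\ge\sqrt n$, which gives Theorem 1. If
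$n<q^{1-\delta}$, then $q/n>q^\delta\ge n^\delta$, which gives Corollary 1.
\enddemo

\bigskip
\centerline{References}
\bigskip
[BKT] J.~Bourgain, N.~Katz, and T.~Tao, A sum-product estimate in finite
fields, and applications. Geom.\ Funct.\ Anal.\ {\bf 14} (2004), 27--57.

[D] Z.~Dvir, On the size of Kakeya sets in finite fields. J.~Amer.\ Math.\
Soc.\ {\bf 22} (2009), 1093--1097.

[E] G.~Elekes, On the number of sums and products. Acta Arith.\ {\bf 81}
(1997), 365--367.

[G] M.~Z.~Garaev, An explicit sum-product estimate in $\Bbb F_p$. Int.\ Math.\
Res.\ Not.\ (2007), Art.\ ID rnm035.

[GK] V.~Guruswami, S.~Kopparty, Explicit subspace designs. Combinatorica
{\bf 36} (2016), 161--185.

[HBK] D.~R.~Heath-Brown, S.~V.~Konyagin, New bounds for Gauss sums derived
from $k$th powers, and for Heilbronn's exponential sum. Quart.~J.~Math.\
{\bf 51} (2000), 221--235.

[K] S.~V.~Konyagin, A sum-product estimate in fields of prime order.
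ArXiv:math/0304217, 2003.

[KS] N.~H.~Katz, C.-Y.~Shen, A slight improvement to Garaev's sum product
estimate. ArXiv:math/0703614, 2007.

[L] M.~Lewko, A Szemer\'edi--Trotter theorem in arbitrary fields.
ArXiv:2609.27023, 2026.

[MX] C.~Miao, R.~Xie, The Szemer\'edi--Trotter estimate in finite field with
its applications. ArXiv:2609.35190, 2026.

[PSTX] T.~Pham, C.-Y.~Shen, D.~T.~Tran, and B.~Xue, Distance conjectures via
incidence theorems. ArXiv:2610.01795, 2026.

[ST] A two-page proof of the Szemer\'edi--Trotter theorem in $\Bbb F^2$.
ArXiv:2612.38644, 2026.

[Y] H.-H.~H.~Yu, Two proofs and a tight Szemer\'edi--Trotter theorem.
ArXiv:2610.10649, 2026.

\enddocument
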